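\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that CAT(0) 4-manifolds are Euclidean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lytchak, Nagano and Stadler proved that a CAT(0) space which is a topological $4$-manifold is homeomorphic to $\R^4$. We give a short proof. We show directly that the complement of every closed ball is simply connected, and then apply Freedman's characterization of $\R^4$. The only geometric input is the convexity of the metric.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Busemann space} is a complete geodesic space in which the distance $t\mapsto|\gamma(t)\eta(t)|$ is convex for any two constant speed geodesics $\gamma,\eta$. Every CAT(0) space is a Busemann space \cite[Proposition II.2.2]{BH}. Manifolds have no boundary. We call a space \emph{$1$-connected} if it is nonempty, path connected and simply connected.

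\begin{thm}\label{main}
Let $X$ be a CAT(0) space, or more generally a Busemann space, which is a topological $4$-manifold. Then the complement of every closed ball in $X$ is $1$-connected, and $X$ is homeomorphic to $\R^4$.
\end{thm}

\subsection*{Previous results}
Gromov \cite{Gr} asked whether a manifold with such a metric must be Euclidean. Davis and Januszkiewicz \cite{DJ} gave counterexamples in all dimensions at least $5$. P.~Thurston \cite{Th} proved that a CAT(0) $4$-manifold is Euclidean if all metric spheres about some point are $3$-manifolds. Lytchak, Nagano and Stadler \cite{LNS} verified this hypothesis and so proved that CAT(0) $4$-manifolds are Euclidean. Besides Thurston's theorem, their proof uses the structure theory of \cite{LN1,LN2}, a theory of extended strainer maps, a Gromov--Hausdorff blow-up with homotopy stability, an analysis of triple intersections of spheres, and recognition theorems for fibrations and fibre bundles. Fujioka and Gu \cite{FG} extended the theorem to Busemann spaces, by building a strainer theory for them and following the same route. To my knowledge these are the only proofs in the literature.

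\subsection*{What is new}
The contribution of this paper is the proof, which uses none of the tools just listed. It has three steps. Let $p$ be a point of the sphere $S(o,R)$.
\begin{enumerate}
\item Near $p$, one can move away from $p$ and into the open ball $B(o,R)$ along a single geodesic. It follows that a small sphere about $p$ meets $S(o,r)$ in a $2$-sphere whenever $r\ge R$ is close enough to $R$.
\item A small loop near $p$ outside $\bar B(o,R)$ bounds a small disc missing $p$. For $r$ slightly larger than $R$, this disc meets $S(o,r)$ only within a one-parameter family of the $2$-spheres from step 1, and it can be cut off there. So the complement of $\bar B(o,R)$ is locally $1$-connected at $p$.
\item Hence discs can be pushed off larger and larger balls.
\end{enumerate}
The idea of slicing $S(o,R)$ by small spheres, and of recognizing the slices as boundaries of contractible ``hemispheres'', is due to \cite{LNS}. The elementary proof of step 1 is new. So is step 2, which removes the need to know that metric spheres are manifolds, or even locally contractible.

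Apart from textbook algebraic topology, we use two classical theorems.
\begin{itemize}
\item[(W)] \emph{A second countable homology $2$-manifold over a field is a topological surface} (\cite[Chapter IX]{Wi}, \cite[Theorem V.16.32]{Br}). The definition is recalled in Section \ref{prelim}.
\item[(F)] \emph{A contractible topological $4$-manifold which is simply connected at infinity is homeomorphic to $\R^4$} \cite[Corollary 1.2]{Fr}. The condition at infinity holds if there is an exhaustion by compact sets with $1$-connected complements.
\end{itemize}
The earlier proofs also use (W). Theorem (F) is the standard reduction of Gromov's question, recalled in the introduction of \cite{LNS}. It involves no geometry, and its analogue holds in the dimensions where Theorem \ref{main} fails.

The proof of Theorem \ref{main} occupies Sections \ref{prelim}--\ref{complement}. The appendix is not needed for it. There we show that step 1 also quickly gives the theorem of \cite{LNS,FG} that metric spheres are $3$-manifolds.

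\section{Preliminaries}\label{prelim}

\subsection*{Geodesics}
Let $X$ be as in Theorem \ref{main}. Closed balls are compact by the Hopf--Rinow theorem. Points $x,y$ are joined by a unique geodesic $[x,y]$, which we parametrize at constant speed as $u\mapsto[x,y]_u$, $0\le u\le1$. By convexity,
\begin{equation}\label{convex}
\bigl|[x,y]_u\,[x',y']_u\bigr|\le(1-u)|xx'|+u|yy'|.
\end{equation}
Thus $[x,y]_u$ is continuous in $(x,y,u)$. Distance functions and balls are convex, and $X$ and its balls are contractible.

Every segment $[p,x]$ with $x\neq p$ extends beyond $x$ to segments of arbitrary length. We recall the usual argument (cf.\ \cite[Proposition II.5.12]{BH}). Otherwise the set $\{y: x\in[p,y]\}$ is compact, and has a point $y$ farthest from $p$. Then $y$ lies on no segment $[p,z]$ with $z\ne y$, so the geodesic contraction to $p$ contracts $X\setminus\{y\}$ in itself. Hence the singular homology of $(X,X\setminus\{y\})$ vanishes, which is false in degree $4$.

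\subsection*{Homology manifolds}
In this subsection spaces are locally compact, separable, metrizable and finite-dimensional. Coefficients are in $\F=\mathbb Z/2$. We write $H^*$ for \v Cech cohomology, and $H_j(V)=\operatorname{Hom}(H^j_c(V),\F)$ for Borel--Moore homology. Borel--Moore classes restrict to open subsets. For $T$ closed in $V$ there is an exact sequence, natural under such restrictions,
\[
\cdots\to H_{j+1}(V)\to H_{j+1}(V\setminus T)\to H_j(T)\to H_j(V)\to\cdots.
\]
A space is a \emph{homology $n$-manifold} if the sheaf generated by $V\mapsto H_j(V)$ is zero for $j\ne n$ and is the constant sheaf $\F$ for $j=n$. Topological $n$-manifolds are examples. Open subsets $V$ of a homology $n$-manifold satisfy Poincar\'e duality $H_j(V)\cong H^{n-j}(V)$, naturally in $V$ \cite[Section V.9]{Br}.

The next lemma is essentially known; see \cite{Mi,Th,Be}. We include a proof.

\begin{lem}\label{boundary}
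Let $N$ be compact and contractible. Let $T\subset N$ be closed, and let $N\setminus T$ be a homology $n$-manifold, $n\ge2$. Suppose there is a homotopy $h_u\colon N\to N$ with $h_0=\mathrm{id}$ and $h_u(N)\subset N\setminus T$ for all $u>0$. Then $T$ is a homology $(n-1)$-manifold with the $\F$-homology of $\Sph^{n-1}$.
\end{lem}

\begin{proof}
Let $V\subset N$ be open. Measuring distance in $N\times[0,1]$, put
\[
\tau(y)=\tfrac12\min\bigl\{1,\dist\bigl((y,0),h^{-1}(N\setminus V)\bigr)\bigr\},
\qquad \kappa_u(y)=h_{u\tau(y)}(y).
\]
The homotopy $\kappa$ fixes $N\setminus V$ and preserves both $V$ and $V\setminus T$. Also $\kappa_1(V)\subset V\setminus T$. So $V\setminus T\hookrightarrow V$ is a homotopy equivalence, and duality in $V\setminus T$ gives an exact sequence, natural in $V$:
\begin{equation}\label{exact}
H_{j+1}(V)\to H^{n-1-j}(V)\to H_j(V\cap T)\to H_j(V)\to H^{n-j}(V).
\end{equation}
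Taking $V=N$ shows that $T$ has the homology of $\Sph^{n-1}$.

Let $x\in V\cap T$. The compact set $\kappa_1(N)$ misses $x$, hence misses an open neighbourhood $V'\subset V$ of $x$. So the inclusion of pairs $(N,N\setminus V)\to(N,N\setminus V')$ is homotopic to a map into $N\setminus V'$. The map it induces in cohomology, which is $H_c^*(V')\to H_c^*(V)$, is therefore zero. Dually, $H_*(V)\to H_*(V')$ is zero.

Now pass to the direct limit in \eqref{exact} over all $V\ni x$. The terms $H_*(V)$ vanish in the limit, and we get $\varinjlim H_j(V\cap T)\cong H^{n-1-j}(\{x\})$. This is zero unless $j=n-1$. In that degree it is $\F$, generated at every $x$ by the image of the global class $1\in H^0(N)$.
\end{proof}

Applying the lemma to $N=\bar B(p,s)$ and $h_u(y)=[y,p]_u$, we see that \emph{every metric sphere in $X$ is a homology $3$-manifold}.

\section{Intersections of two spheres}\label{slices}

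Fix $o\in X$ and write $g(x)=|ox|$. In this section we also fix $p\neq o$, and write $f(x)=|px|$ and $R=g(p)$.

The following lemma replaces the theory of strainers. It rests on the fact, also basic to \cite{LN1,FG}, that geodesics from $p$ hardly branch near $p$.

\begin{lem}\label{escape}
There is $a=a(p)\in(0,R/3]$ with the following property. For every $x$ with $0<f(x)\le a$ and $g(x)\le R$, there are a point $q$ with $g(q)<R$ and an open neighbourhood $V$ of $x$ such that
\[
f([y,q]_u)>f(y)\qquad\text{for all } y\in V,\ 0<u\le1 .
\]
\end{lem}

\begin{proof}
For $z,w$ in the compact sphere $S(p,1)$ and $0<t\le1$, write $z_t=[p,z]_t$ and put
\[
D_t(z,w)=\frac{|z_tw_t|}{t},\qquad G_t(z)=\frac{g(z_t)-R}{t}.
\]
These functions are uniformly bounded. They are monotone in $t$ by convexity, and $1$-Lipschitz in each of $z,w$ by \eqref{convex}. Hence they converge uniformly as $t\to0$. Choose $0<a\le\frac13\min\{1,R\}$ such that
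\begin{equation}\label{doubling}
D_{2s}\le D_s+\tfrac18\quad\text{and}\quad G_{2s}\le G_s+\tfrac18\qquad\text{for }0<s\le a.
\end{equation}

Since geodesics extend, we can write $x=z_s$ with $s=f(x)$. As $G_s(z)\le0$, we have $g(z_{2s})\le R+s/4$. Also $g(z_{2s})\ge R-2s\ge s$. Let $q$ be the point of $[z_{2s},o]$ at distance $s/2$ from $z_{2s}$. Then $g(q)\le R-s/4$.

Let $V=B(x,s/28)$ and $y\in V$. Write $y=w_t$ with $t=f(y)$. Then $|t-s|\le|xy|$, so $2t\le 1$ and $|w_sz_s|\le2|xy|$. By \eqref{doubling}, $|w_{2s}z_{2s}|\le4|xy|+s/4$. Therefore
\[
|w_{2t}\,q|\le 2|t-s|+|w_{2s}z_{2s}|+\tfrac s2\le6|xy|+\tfrac{3s}4<s-|xy|\le t.
\]
Comparing $[y,q]$ with the radial segment $[y,w_{2t}]$ by \eqref{convex}, we obtain
\[
f([y,q]_u)\ge f([y,w_{2t}]_u)-u|w_{2t}\,q|=t+u\,(t-|w_{2t}\,q|)>t.\qedhere
\]
\end{proof}

\begin{prop}\label{twosphere}
For every $\varepsilon\in(0,a]$ there is $\delta>0$ such that $\{f=s,\ g=r\}$ is homeomorphic to $\Sph^2$ whenever $\varepsilon\le s\le a$ and $R\le r\le R+\delta$.
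\end{prop}

\begin{proof}
Consider the compact sets $K_r=\{\varepsilon/3\le f\le a,\ g\le r\}$. Cover $K_R$ by finitely many open sets $V_1,\dots,V_m$ from Lemma \ref{escape}, with associated points $q_1,\dots,q_m$. By compactness there is $\delta\in(0,\varepsilon/3]$ such that the $V_i$ cover $K_{R+\delta}$. Fix $s$ and $r$ as in the statement, and put
\[
A=\{f=s,\ g\le r\},\qquad T=\{f=s,\ g=r\}.
\]
We check the hypotheses of Lemma \ref{boundary} for $T\subset A$. The set $A\setminus T$ is open in $S(p,s)$, so it is a homology $3$-manifold.

\smallskip
\emph{An outward homotopy.} Choose continuous functions $\varphi_i\colon X\to[0,1]$ with $\{\varphi_i>0\}=V_i$. For $0\le u\le 1$ let $\Phi_u\colon X\to X$ be the composition of the $m$ maps
\[
y\mapsto[y,q_i]_{u\varphi_i(y)},\qquad i=1,\dots,m.
\]
Then $\Phi_0=\mathrm{id}$. Given a point of $\{g\le r\}$, each of these maps either fixes it, or moves it into $\{g<r\}$ and strictly increases $f$. This follows from Lemma \ref{escape} and the convexity of $g$. If $u>0$, a point of $K_r$ is moved at least once. Hence $\Phi_u$ preserves $\{g\le r\}$, does not decrease $f$, and satisfies
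\begin{equation}\label{strict}
f(\Phi_u(y))>f(y)\quad\text{and}\quad g(\Phi_u(y))<r\qquad\text{for }y\in K_r,\ u>0.
\end{equation}

\smallskip
\emph{Pushing $A$ off $T$.} Let $\rho_s(y)=[p,y]_{s/f(y)}$ be the radial retraction of $\{f\ge s\}$ onto $\{f=s\}$. Since $g$ is convex and $g(p)\le r$, it preserves each of the conditions $g\le r$ and $g<r$. So $h_u=\rho_s\circ\Phi_u$ maps $A$ to $A$, and $h_0=\mathrm{id}$. By \eqref{strict}, $h_u(A)\subset A\setminus T$ for $u>0$.

\smallskip
\emph{Contracting $A$.} Let $E=\{f\ge\varepsilon/3,\ g\le r\}$. This set contains $o$ and $A$. If $x\in A$ and $z\in[x,o]$, then $g(z)\le r$, and
\[
f(z)\ge s-|xz|,\qquad f(z)\ge R-g(z)=R-g(x)+|xz|\ge|xz|-\delta.
\]
Adding these gives $f(z)\ge(s-\delta)/2\ge\varepsilon/3$, so $z\in E$. Thus the geodesic contraction to $o$ shows that the inclusion $A\hookrightarrow E$ is null-homotopic.

By \eqref{strict} and compactness, $\Phi_1$ increases $f$ on $K_r$ by at least a positive constant. So some iterate $\Phi_1^{\ell}$ maps $E$ into $\{f\ge a\}$, and we obtain a map $\rho_s\circ\Phi_1^\ell\colon E\to A$. In particular $A\ne\emptyset$. The restriction of this map to $A$ is null-homotopic, by the previous paragraph. It is also homotopic to the identity, through the maps $\rho_s\circ\Phi_u^\ell$. Hence $A$ is contractible.

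\smallskip
By Lemma \ref{boundary} and (W), $T$ is a closed surface with the mod $2$ homology of $\Sph^2$. So it is a $2$-sphere.
\end{proof}

\section{Complements of balls}\label{complement}

Write $U_R=\{g>R\}$, and let $D^k$ be the closed $k$-disc.

\begin{prop}\label{local}
Let $g(p)=R>0$ and $0<b\le a(p)$. Then $W=U_R\cap B(p,b)$ is $1$-connected.
\end{prop}

\begin{proof}
The open set $W$ is nonempty, since $[o,p]$ extends beyond $p$. Let $\alpha\colon\partial D^k\to W$ be a map, where $k=1$ or $2$. The ball $B(p,b)$ is a contractible $4$-manifold, so $B(p,b)\setminus\{p\}$ is $1$-connected. Hence $\alpha$ extends to a map
\[
\beta\colon D^k\to Y=\{\varepsilon\le f\le c\}
\]
for some $0<\varepsilon<c<b$. Take $\delta$ from Proposition \ref{twosphere} for this $\varepsilon$. Then choose $r\in(R,R+\delta]$ with $g\circ\alpha>r$. Put
\[
Y^+=Y\cap\{g\ge r\},\qquad Y^-=Y\cap\{g\le r\},\qquad Z=Y^+\cap Y^-.
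\]
Note that $Z\subset Y^+\subset W$. The set $Z$ is compact, and every fibre of $f\colon Z\to[\varepsilon,c]$ is a $2$-sphere. In particular $Z$ is connected.

Let $k=1$. Either the path $\beta$ stays in $Y^+$, or an initial and a final part of it join its two ends to $Z$ within $Y^+$. In both cases the ends lie in one component of $W$. So $W$ is connected, and hence path connected.

Let $k=2$, and let $\widetilde W\to W$ be the universal covering, with deck group $\Gamma$. We claim that it has a section over $Z$. It has one over each fibre of $f|_Z$, because the fibre is a $2$-sphere. A section over a compact set extends to a neighbourhood \cite[Theorem II.9.5]{Br}, and this neighbourhood contains all nearby fibres because $Z$ is compact. So we can subdivide $[\varepsilon,c]$ into finitely many closed intervals $J$ with a section over each $Z\cap f^{-1}(J)$. Two consecutive sections differ by a single deck transformation on their common fibre, which is connected. Adjusting the sections one after another proves the claim.

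The section identifies $\widetilde W|_Z$ with $Z\times\Gamma$. Use this to glue $\widetilde W|_{Y^+}$ to $Y^-\times\Gamma$. The result is a covering space of $Y$: it is locally trivial at points of $Z$ because the section extends to a neighbourhood of $Z$ in $Y^+$. The loop $\alpha$ is null-homotopic in $Y$, so its lifts to this covering are closed. Since $\alpha$ lies in $Y^+$, these are its lifts to $\widetilde W$. Hence $\alpha$ is null-homotopic in $W$.
\end{proof}

The next lemma is the classical subdivision argument of Eilenberg and Wilder \cite{EW}.

\begin{lem}\label{push}
Let $R>0$, $k\in\{1,2\}$, and let $\alpha\colon\partial D^k\to U_R$ be a map. If $\alpha$ extends to a map $D^k\to U_r$ for every $r\in(0,R)$, then it extends to a map $D^k\to U_R$.
\end{lem}

\begin{proof}
Call an open ball \emph{good} if its intersection with $U_R$ is $1$-connected. Balls contained in $U_R$ are good. So, by Proposition \ref{local}, every point of $\{g\ge R\}$ is the centre of arbitrarily small good balls. Fix $L>\max g\circ\alpha$ and let $Q=\{R\le g\le L\}$. Since $Q$ is compact, we can choose first $\lambda>0$ and then $0<\eta<\min\{R,\lambda/2\}$ such that for every $x\in Q$:
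\begin{itemize}
\item[(a)] $B(x,\lambda)$ lies in a good ball;
\item[(b)] $B(x,3\eta)$ lies in a good ball of diameter less than $\lambda/2$.
\end{itemize}
Extend $\alpha$ to $\beta\colon D^k\to U_{R-\eta}$. Composing with the radial retraction onto $\bar B(o,L)$, we may assume $g\circ\beta\le L$. Triangulate $D^k$ so that the image of each simplex has diameter less than $\eta$.

We define a new extension $\beta'\colon D^k\to U_R$, starting with $\beta'=\alpha$ on $\partial D^k$. For each interior vertex $v$ choose $\beta'(v)\in Q\cap U_R$ at distance less than $\eta$ from $\beta(v)$, by extending $[o,\beta(v)]$ if necessary. The images of the two ends of an edge are then less than $3\eta$ apart. By (b), we can map each edge not contained in $\partial D^k$ to a path in $U_R$ of diameter less than $\lambda/2$. If $k=2$, the boundary of each triangle is now mapped into $U_R\cap B(x,\lambda)$, where $x$ is the image of one of its vertices. By (a), $\beta'$ extends over the triangle with values in $U_R$.
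\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R_0>0$. The set $U_{R_0}$ is nonempty, since geodesics extend. Let $\alpha\colon\partial D^k\to U_{R_0}$ be a map, with $k\in\{1,2\}$. Let $I$ be the set of $r\in(0,R_0]$ such that $\alpha$ extends to a map $D^k\to U_r$. Since $X\setminus\{o\}$ is $1$-connected and $D^k$ is compact, $I$ is nonempty. Put $R=\sup I$. Then $(0,R)\subset I$, so $R\in I$ by Lemma \ref{push}. An extension with values in $U_R$ has compact image, which lies in $U_r$ for some $r>R$. This forces $R=R_0$.

So $U_{R_0}$ is $1$-connected for every $R_0>0$. In particular, the contractible $4$-manifold $X$ is simply connected at infinity. By (F), it is homeomorphic to $\R^4$.
\end{proof}

\appendix
\section{Metric spheres are manifolds}

We now recover the intermediate theorem of \cite{LNS,FG} which the proof above bypasses. In the CAT(0) case, it allows one to finish with Thurston's theorem in place of Section \ref{complement} and (F).

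\begin{thm}\label{spheres}
Let $X$ be a locally compact, finite-dimensional Busemann space whose integral singular local homology at every point is that of $\R^4$. Then every sphere $S=S(o,R)$ with $R>0$ is a topological $3$-manifold.
\end{thm}

We use one more classical result, due to Dyer and Hamstrom \cite{DH,HD}.
\begin{itemize}
\item[(DH)] \emph{Let $F$ be a continuous open map of a compact metric space onto an interval, with all fibres homeomorphic to $\Sph^2$. Suppose that $F$ is $0$-regular: each neighbourhood $V$ of a point contains a neighbourhood $V''$ of that point such that, for all $t$, any two points of $F^{-1}(t)\cap V''$ are joined by a path in $F^{-1}(t)\cap V$. Then $F$ is a locally trivial bundle.}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{spheres}]
Since $X$ is locally contractible, its singular and Borel--Moore local homology groups agree, and its orientation sheaf is locally constant by \cite{Br69}. So $X$ is a homology $4$-manifold in our sense, and Sections \ref{prelim} and \ref{slices} apply without change. Fix $p\in S$. For $0<t\le a$ put $A_t=\{f=t,\ g\le R\}$ and $T_t=A_t\cap S$. By Proposition \ref{twosphere}, $T_t\cong\Sph^2$.

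Let $x\in T_s$ with $0<s<a$. Let $q$ and $V$ be as in Lemma \ref{escape}; we may take $V$ arbitrarily small. We claim that $x$ has open neighbourhoods $V''\subset V'\subset V$ such that, for all $t$ close to $s$:
\begin{itemize}
\item[(i)] the restriction $H_*(A_t\cap V)\to H_*(A_t\cap V')$ is zero;
\item[(ii)] $A_t\cap V''$ is nonempty and lies in one component of $A_t\cap V'$.
\end{itemize}

For (i), take a continuous $\varphi\colon X\to[0,1]$ with $\{\varphi>0\}=V$. On the compact set $M=\{s/2\le f\le a,\ g\le R\}$ define $\kappa_u(y)=\rho_{f(y)}([y,q]_{u\varphi(y)})$. This homotopy starts at the identity, preserves each $A_t$ and fixes $M\setminus V$. Moreover $\kappa_1(M\cap V)\subset\{g<R\}$. So $\kappa_1(M)$ misses a neighbourhood $V'\subset V$ of $x$, and (i) follows as in the proof of Lemma \ref{boundary}.

For (ii), choose $c>0$ with $B(x,3c)\subset V'$, and $u>0$ with $[x,q]_u\in B(x,c)$. If $V''$ is small enough and $y,z\in A_t\cap V''$, then the broken geodesic with vertices $y,[y,q]_u,[z,q]_u,z$ lies in $B(x,c)\cap\{f\ge t,\ g\le R\}$. Indeed, $f\ge t$ on its first and last segments by Lemma \ref{escape}, and its middle segment is close to $[x,q]_u$, where $f>s$. Its image under $\rho_t$ joins $y$ to $z$ in $A_t\cap B(x,3c)$. Finally, $A_t\cap V''$ meets $[p,x]\cup[x,q]$ for all $t$ close to $s$. This proves the claim.

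For open $O\subset X$, the sequence \eqref{exact} for $T_t\subset A_t$ and duality in $T_t$ give a natural exact sequence
\[
H_3(A_t\cap O)\to H^0(A_t\cap O)\to H^0(T_t\cap O)\to H_2(A_t\cap O).
\]
Let $t$ be close to $s$. If $T_t\cap V$ were empty, then $1\in H^0(A_t\cap V)$ would come from $H_3(A_t\cap V)$. By (i) it would vanish on $A_t\cap V'$, which is nonempty by (ii). So $T_t$ meets $V$, and $f|_S$ is open at $x$.

Next, by (i), the restriction to $V'$ of any class in $H^0(T_t\cap V)$ comes from a class in $H^0(A_t\cap V')$. By (ii), that class is constant on $A_t\cap V''$. Hence $H^0(T_t\cap V)\to H^0(T_t\cap V'')$ has rank at most one, so $V''$ meets at most one component of the surface $T_t\cap V$. After shrinking $V''$, this holds for all $t$. Thus $f|_S$ is $0$-regular at $x$.

Applying (DH) over compact subintervals, we find that $f\colon S\cap\{0<f<a\}\to(0,a)$ is a locally trivial, hence trivial, $\Sph^2$-bundle. So $S\cap B(p,a)$ is homeomorphic to the open cone over $\Sph^2$, which is $\R^3$.
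\end{proof}

\begin{thebibliography}{LNS24}

\bibitem[Be96]{Be} M. Bestvina, \emph{Local homology properties of boundaries of groups}, Michigan Math. J. 43 (1996), 123--139.

\bibitem[Br69]{Br69} G. E. Bredon, \emph{Wilder manifolds are locally orientable}, Proc. Nat. Acad. Sci. USA 63 (1969), 1079--1081.

\bibitem[Br97]{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

\bibitem[BH99]{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[DJ91]{DJ} M. Davis and T. Januszkiewicz, \emph{Hyperbolization of polyhedra}, J. Differential Geom. 34 (1991), 347--388.

\bibitem[DH58]{DH} E. Dyer and M.-E. Hamstrom, \emph{Completely regular mappings}, Fund. Math. 45 (1958), 103--118.

\bibitem[EW42]{EW} S. Eilenberg and R. L. Wilder, \emph{Uniform local connectedness and contractibility}, Amer. J. Math. 64 (1942), 613--622.

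\bibitem[Fr82]{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

\bibitem[FG25]{FG} T. Fujioka and S. Gu, \emph{Topological regularity of Busemann spaces of nonpositive curvature}, arXiv:2504.14455.

\bibitem[Gr81]{Gr} M. Gromov, \emph{Hyperbolic manifolds, groups and actions}, in: Riemann Surfaces and Related Topics, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 183--213.

\bibitem[HD58]{HD} M.-E. Hamstrom and E. Dyer, \emph{Regular mappings and the space of homeomorphisms on a 2-manifold}, Duke Math. J. 25 (1958), 521--531.

\bibitem[LN19]{LN1} A. Lytchak and K. Nagano, \emph{Geodesically complete spaces with an upper curvature bound}, Geom. Funct. Anal. 29 (2019), 295--342.

\bibitem[LN22]{LN2} A. Lytchak and K. Nagano, \emph{Topological regularity of spaces with an upper curvature bound}, J. Eur. Math. Soc. 24 (2022), 137--165.

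\bibitem[LNS24]{LNS} A. Lytchak, K. Nagano and S. Stadler, \emph{CAT(0) 4-manifolds are Euclidean}, Geom. Topol. 28 (2024), 3285--3308; arXiv:2109.09438.

\bibitem[Mi90]{Mi} W. J. R. Mitchell, \emph{Defining the boundary of a homology manifold}, Proc. Amer. Math. Soc. 110 (1990), 509--513.

\bibitem[Th96]{Th} P. Thurston, \emph{CAT(0) 4-manifolds possessing a single tame point are Euclidean}, J. Geom. Anal. 6 (1996), 475--494.

\bibitem[Wi49]{Wi} R. L. Wilder, \emph{Topology of Manifolds}, Amer. Math. Soc. Colloq. Publ. 32, 1949.

\end{thebibliography}

\end{document}
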